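\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bk}{\mathbb{K}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\wl}{\omega_{\log}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Kappa relations via quadratic differentials]{Relations among kappa classes via quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10; 14C17; 32G15}

\begin{abstract}
We express the Kazarian--Norbury polynomial $K_d$ in the $\kappa$ classes as a push-forward of the Euler class that detects $d$ double zeros of a quadratic differential. Counting zeros then gives $K_d=0$ on $\mbar_{g,n}$ for $n>0$ and $d>2g-2+n$. This proves the Kazarian--Norbury vanishing theorem without the Witten--Kontsevich theorem or Teleman's classification.
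\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $g,n\geq0$ with $2g-2+n>0$, and write $\mbar_{g,n}$ for the moduli stack of stable complex curves $(C,p_1,\dots,p_n)$ of genus $g$. On a pointed nodal curve, or a family of such curves, put $\wl=\omega_C(p_1+\dots+p_n)$. This line bundle has degree $2g-2+n$. Let $\psi_i$ be the first Chern class of the cotangent line at $p_i$. On the universal curve $\pi:\mbar_{g,n+1}\to\mbar_{g,n}$ we have $c_1(\wl)=\psi_{n+1}$, and the $\kappa$ classes are $\kappa_k=\pi_*\psi_{n+1}^{k+1}$, see \cite{ACoCom}. Cohomology and Chow groups have rational coefficients throughout.

\subsection{The vanishing theorem}
Following Kazarian and Norbury \cite{KNoPol}, define numbers $s_k\in\bq$ and classes $K_d\in H^{2d}(\mbar_{g,n})$ by
\begin{equation}\label{defK}
\begin{gathered}
\exp\Big(-\sum_{k>0}s_kt^k\Big)=\sum_{d\geq0}(-1)^d(2d+1)!!\,t^d,\\
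\bk=\sum_{d\geq0}K_d=\exp\Big(\sum_{k>0}s_k\kappa_k\Big).
\end{gathered}
\end{equation}
For example, $K_1=3\kappa_1$ and $K_2=\frac12(9\kappa_1^2-21\kappa_2)$. Our purpose is to give an elementary proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1]{KNoPol}}]\label{numeric}
Let $n>0$ and let $P$ be a homogeneous polynomial of degree $m<g-1$. Then
\[\int_{\mbar_{g,n}}\bk\cdot P(\psi_1,\dots,\psi_n)=0.\]
\end{theorem}

The only term of $\bk$ that contributes to the integral is $K_d$ with $d=3g-3+n-m$, and $m<g-1$ means $d>2g-2+n$. Theorem~\ref{numeric} therefore follows from the next statement, which was conjectured in \cite{KNoPol} and first proven by Chidambaram, Garcia-Failde and Giacchetto \cite{CGGRel}. We prove it directly.

\begin{theorem}\label{classes}
If $n>0$ and $d>2g-2+n$, then $K_d=0$ in $H^{2d}(\mbar_{g,n})$.
\end{theorem}

The proof has two steps. Over the space of curves with $d$ extra points $x_1,\dots,x_d$, which may collide, restriction of $\wl^2$ to the divisor $2x_1+\dots+2x_d$ gives a bundle $V_d$ of rank $2d$. The first step is to expand its Euler class, which pushes forward to $2^dd!\,K_d$. The second step is to choose, continuously over $\mbar_{g,n}$, a section of $\wl^2$ on each curve that is nonzero at all nodes and marked points. Such a section has only $2(2g-2+n)$ zeros. For $d>2g-2+n$ it thus defines a nowhere vanishing section of $V_d$, and the Euler class is zero.

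The earlier proofs each rest on a deep theorem. In \cite{KNoPol}, Theorem~\ref{numeric} is deduced from the Witten--Kontsevich theorem \cite{KonInt,WitTwo} in its Virasoro form, after a shift of variables due to Manin and Zograf \cite{MZoInv}. The proof of Theorem~\ref{classes} in \cite{CGGRel} constructs a cohomological field theory from spin curves and identifies it using Teleman's classification \cite{TelStr}. Genlik and Janda \cite{GJaSpi} lifted Theorem~\ref{classes} to the Chow ring by deriving it from Pixton's $3$-spin relations, through a limit of Givental--Teleman graph sums. The present proof needs the existence of Hassett's moduli spaces \cite{HasMod}, Serre duality on a curve and a partition of unity. It does not address the companion polynomials $J_d$ of \cite{KNoPol}, whose vanishing is proven in \cite{ABDKSNew}.

Several ingredients are borrowed. Obtaining $\kappa$ relations by restricting differentials to a divisor of too large a degree is Faber's method \cite{FabCon}, which he applied to abelian differentials on smooth curves. The closest earlier calculation is that of Pandharipande \cite{PanKap} for curves of compact type. We take from it both the evaluation rules of Lemma~\ref{rules} and the device of counting connected monomials by setting all variables to $1$. Exponential formulas are also a general feature of multisingularity classes \cite{KazMul}, and formulas for loci of differentials with prescribed zeros on smooth curves appear in \cite{RajUni}. What seems to be new is the identification of $K_d$ in Proposition~\ref{euler}, and the use of Lemma~\ref{section} to treat all stable curves at once.

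Section~\ref{sec:euler} carries out the first step. Section~\ref{sec:van} carries out the second and completes the proofs of Theorems~\ref{numeric} and~\ref{classes}. Section~\ref{sec:ext}, which is not needed for these theorems, extends the result to the Chow ring and to $n=0$.

\section{Double zeros of quadratic differentials}\label{sec:euler}

In this section we define the bundle $V_d$ and push forward its Euler class. All of the identities hold in the Chow ring, and hence in cohomology.

\subsection{Curves with light points}
The {\em special points} of a pointed nodal curve are its nodes and its marked points $p_i$. Let $X_d$ be the moduli stack of connected $n$-pointed nodal curves $C$ of genus $g$, together with non-special points $x_1,\dots,x_d\in C$ that need not be distinct, subject to the following condition: $\wl$ has non-negative degree on every component, and each component of degree zero contains some $x_i$. This is Hassett's space in which the $p_i$ have weight $1$ and the $x_i$ have a small positive weight. It is a smooth, proper, connected Deligne--Mumford stack \cite[Theorem 2.1]{HasMod}, of dimension $3g-3+n+d$.

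The components of degree zero are rational curves with two special points. The stabilisation $c:C\to C^{\rm st}$ contracts them to special points of $C^{\rm st}$ and is an isomorphism elsewhere. It is defined in families and satisfies
\begin{equation}\label{stab}
c^*\wl\cong\wl,
\end{equation}
see \cite[Chapter X]{ACGGeo}. Sending $(C,x_1,\dots,x_d)$ to $C^{\rm st}$ defines a proper morphism $\rho:X_d\to\mbar_{g,n}$.

Regard the $x_i$ as sections of the universal curve over $X_d$ and put $\eta_i=c_1(x_i^*\wl)$. Since $x_i$ avoids the special points, $x_i^*\wl$ is the cotangent line $x_i^*\co(-x_i)$. For $j<i$, let $D_{ji}\subset X_d$ be the divisor on which $x_j=x_i$, so that $\co(D_{ji})=x_i^*\co(x_j)$. The following rules are those of \cite{PanKap}, and we include the proof.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(i)] Let $F$ be a forest with vertex set $\{1,\dots,d\}$ and components $S_1,\dots,S_r$. The product of the $D_{ji}$ over the edges of $F$ is the class of a copy of $X_r$ in $X_d$. For $i,j\in S_a$, the classes $\eta_i$ and $-D_{ji}$ both restrict to the class $\eta_a$ of $X_r$.
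\item[(ii)] On $X_r$ we have $\rho_*(\eta_1^{k_1+1}\cdots\eta_r^{k_r+1})=\kappa_{k_1}\cdots\kappa_{k_r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) These $d-r$ divisors cut out the substack on which the points in each $S_a$ coincide. By the definition of the moduli problem, this substack is $X_r$, which is smooth of codimension $d-r$. For $i,j\in S_a$, both $x_i$ and $x_j$ restrict to the $a$th section over $X_r$. Thus $x_i^*\co(-x_i)$ and $x_i^*\co(-x_j)$ both restrict to the cotangent line along that section.

(ii) The points $c(x_1),\dots,c(x_r)$ define a proper birational morphism from $X_r$ to the $r$-fold fibre power of $\mbar_{g,n+1}$ over $\mbar_{g,n}$. By \eqref{stab}, $\eta_a$ is the pull-back of $\psi_{n+1}$ from the $a$th factor. Apply the projection formula, and then push forward one factor at a time using flat base change.
\end{proof}

\subsection{Push-forward of the Euler class}

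\begin{definition}
Let $V_d$ be the bundle of rank $2d$ over $X_d$ obtained by restricting $\wl^2$ to the divisor $2x_1+\dots+2x_d$ in the universal curve and pushing forward. Its fibre is
\[H^0\big(C,\ \wl^2/\wl^2(-2x_1-\dots-2x_d)\big).\]
\end{definition}

\begin{proposition}\label{euler}
For every $d>0$,
\[\rho_*c_{2d}(V_d)=2^d\,d!\,K_d.\]
\end{proposition}
\begin{proof}
Building up the divisor $2x_1+\dots+2x_d$ one point at a time filters $V_d$, with graded pieces
\[x_i^*\,\wl^2\Big(-2\sum_{j<i}x_j\Big)\quad\text{and}\quad x_i^*\,\wl^2\Big(-x_i-2\sum_{j<i}x_j\Big),\qquad i=1,\dots,d.\]
Hence
\begin{equation}\label{roots}
2^{-d}c_{2d}(V_d)=\prod_{i=1}^d\Big(\eta_i-\sum_{j<i}D_{ji}\Big)\Big(3\eta_i-2\sum_{j<i}D_{ji}\Big).
\end{equation}
To expand this, take indeterminates $u_i$ and $v_{ji}$, and for a finite set $S$ of positive integers put
\[E_S=\prod_{i\in S}\Big(u_i+\sum_{j\in S,\,j<i}v_{ji}\Big)\Big(3u_i+2\sum_{j\in S,\,j<i}v_{ji}\Big).\]
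A monomial of $E_S$ determines a graph on $S$, in which $j$ and $i$ are joined when $v_{ji}$ divides the monomial. Let $E_S^\circ$ be the sum of those terms of $E_S$ whose graph is connected. It is homogeneous of degree $2|S|$. The sum of its coefficients depends only on $|S|$, and we denote this sum by $e_{|S|}$.

Given a set partition $\{S_1,\dots,S_r\}$ of $\{1,\dots,d\}$, setting to zero every $v_{ji}$ that joins two different blocks turns $E_{\{1,\dots,d\}}$ into $E_{S_1}\cdots E_{S_r}$. Sorting the monomials by the components of their graphs therefore gives
\begin{equation}\label{conn}
E_{\{1,\dots,d\}}=\sum_{\{S_1,\dots,S_r\}}E^\circ_{S_1}\cdots E^\circ_{S_r},
\end{equation}
summed over all set partitions. We evaluate \eqref{conn} in two ways. Each time we use the exponential formula
\begin{equation}\label{expf}
\sum_{\{S_1,\dots,S_r\}}y_{|S_1|}\cdots y_{|S_r|}=d!\,[t^d]\exp\Big(\sum_{k>0}y_k\frac{t^k}{k!}\Big).
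\end{equation}

First set all of the variables equal to $1$. The left side of \eqref{conn} becomes $\prod_{i=1}^di(2i+1)=d!\,(2d+1)!!$, so
\[\sum_{d\geq0}(2d+1)!!\,t^d=\exp\Big(\sum_{k>0}e_k\frac{t^k}{k!}\Big).\]
Replacing $t$ by $-t$ and comparing with \eqref{defK}, we find
\begin{equation}\label{es}
(-1)^{k-1}e_k=k!\,s_k.
\end{equation}

Next set $u_i=\eta_i$ and $v_{ji}=-D_{ji}$, so that the left side of \eqref{conn} becomes \eqref{roots}. Take a monomial of $E^\circ_{S_1}\cdots E^\circ_{S_r}$, choose a spanning tree in each component of its graph, and pull out one factor $v_{ji}$ for each edge of these trees. By Lemma~\ref{rules}(i), the product of these factors is $(-1)^{d-r}[X_r]$, and each of the remaining $|S_a|+1$ factors belonging to $S_a$ restricts to $\eta_a$ on $X_r$. By Lemma~\ref{rules}(ii), the monomial pushes forward to $\prod_a(-1)^{|S_a|-1}\kappa_{|S_a|}$. Summing over the monomials,
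\[2^{-d}\rho_*c_{2d}(V_d)=\sum_{\{S_1,\dots,S_r\}}\prod_{a=1}^r(-1)^{|S_a|-1}e_{|S_a|}\,\kappa_{|S_a|}.\]
By \eqref{expf} and \eqref{es}, the right side is $d!\,[t^d]\exp(\sum_k s_k\kappa_kt^k)=d!\,K_d$.
\end{proof}

\begin{remark}
For $d=2$, the product \eqref{roots} is
\[3\eta_1^2(\eta_2-D_{12})(3\eta_2-2D_{12})=9\eta_1^2\eta_2^2-21\eta_1^3D_{12},\]
which pushes forward to $9\kappa_1^2-21\kappa_2=2K_2$.
\end{remark}

\section{Vanishing of the Euler class}\label{sec:van}

In this section we construct a nowhere vanishing section of $V_d$. The difficulty is that a nonzero section of $\wl^2$ may vanish on a whole component of a reducible curve. We prevent this by imposing a convex condition at the special points.

\subsection{Differentials with positive residues}
In a local coordinate $z$ centred at a special point $p$, a section $q$ of $\wl^2$ has the form $f(z)(dz/z)^2$. Its {\em residue} $\res_pq=f(0)$ does not depend on the coordinate. At a node with branch coordinates $z$ and $w$, a local generator of $\wl$ restricts to $dz/z$ on one branch and to $-dw/w$ on the other. The sign disappears on squaring, so the residue does not depend on the branch either.

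Call $q\in H^0(C,\wl^2)$ {\em positive} if $\operatorname{Re}(\res_pq)>0$ at every special point $p$ of $C$. The positive sections form a convex set, and positivity is preserved by isomorphisms of pointed curves.

\begin{lemma}\label{section}
The spaces $H^0(C,\wl^2)$ are the fibres of a vector bundle $Q$ over $\mbar_{g,n}$, and $Q$ has a continuous section that is positive on every curve.
\end{lemma}
\begin{proof}
Let $C$ be a stable curve, let $\nu:\widetilde C\to C$ be its normalisation, and let $\Sigma\subset\widetilde C$ be the preimage of the special points. There is an exact sequence
\[0\longrightarrow\nu_*\big(\omega_{\widetilde C}^2(\Sigma)\big)\longrightarrow\wl^2\xrightarrow{\ \res\ }\bigoplus_{p\text{ special}}\bc_p\longrightarrow0.\]
On a component of $\widetilde C$ of genus $h$ containing $k$ points of $\Sigma$, the bundle $\omega_{\widetilde C}^2(\Sigma)$ has degree $4h-4+k$. This exceeds $2h-2$ by stability, so the sheaf on the left has no $H^1$. It follows that $H^1(C,\wl^2)=0$, so $Q=\pi_*\wl^2$ is a vector bundle with the stated fibres. It also follows that
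\begin{equation}\label{onto}
\res:H^0(C,\wl^2)\longrightarrow\bigoplus_{p\text{ special}}\bc\quad\text{is surjective.}
\end{equation}

In particular $C$ carries a positive section. Extend it to a section $q$ of $Q$ over an orbifold chart $U$ centred at $C$. The special points of the fibres form a closed subset of the universal curve over $U$, and $\res q$ is a continuous function on this subset. Indeed, near a marked point $z=0$, or near a node with local equation $zw=t$, we can write $q=f\cdot(dz/z)^2$ in the family, and the residue is the value of $f$. Since the universal curve is proper over $U$, the set of points of $U$ where $q$ is not positive is closed. After shrinking $U$, we may thus assume that $q$ is positive on all of $U$, and after averaging over the finite group $\operatorname{Aut}(C,p_1,\dots,p_n)$, that it is also invariant.

Finally, patch these local sections with a partition of unity on $\mbar_{g,n}$. The result is positive by convexity.
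\end{proof}

\begin{remark}
Strebel differentials also give a continuous section of $Q$ with prescribed residues at the marked points \cite{ZvoStr}. That section cannot be used here, because it vanishes on components without marked points.
\end{remark}

\subsection{Counting zeros}

\begin{proof}[Proof of Theorems~\ref{numeric} and~\ref{classes}]
By \eqref{stab}, pulling back along $c$ and restricting to $2x_1+\dots+2x_d$ defines a map of bundles $\rho^*Q\to V_d$. Let $\sigma$ be the image of the section given by Lemma~\ref{section}. It is a continuous section of $V_d$.

Take a point $(C,x_1,\dots,x_d)$ of $X_d$, and let $q$ be the chosen positive section on $C^{\rm st}$. The map $c$ sends special points to special points, so $c^*q\in H^0(C,\wl^2)$ is nonzero at every special point of $C$. Since $n>0$ and $C$ is connected, every component of $C$ contains a special point. Hence $c^*q$ has finitely many zeros, all at smooth points, and their number counted with multiplicity is
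\[\deg\wl^2=2(2g-2+n).\]
If $d>2g-2+n$, then $c^*q$ cannot vanish on the divisor $2x_1+\dots+2x_d$, which has degree $2d$. Thus $\sigma$ is nowhere zero.

It follows that $V_d$ splits off a trivial line bundle topologically, so $c_{2d}(V_d)=0$ in $H^{4d}(X_d)$. Proposition~\ref{euler} gives $K_d=0$, which is Theorem~\ref{classes}. Taking $d=3g-3+n-m$ gives Theorem~\ref{numeric}.
\end{proof}

\section{Extensions}\label{sec:ext}

In this section we obtain all of the relations $K_d=0$ conjectured in \cite{KNoPol}, and we obtain them in the Chow ring.

\subsection{The Chow ring}
The next result is due to Genlik and Janda \cite[Theorem C]{GJaSpi}. To recover it, we replace the partition of unity by a base change to an affine variety.

\begin{proposition}\label{chow}
If $n>0$ and $d>2g-2+n$, then $K_d=0$ in $A^d(\mbar_{g,n})$.
\end{proposition}
\begin{proof}
There is a finite flat surjection $B\to\mbar_{g,n}$ from a smooth projective variety \cite{KViCov}, and there is a torsor $W\to B$ under a vector bundle such that $W$ is affine \cite{JouSui}. Pull-back of rational Chow classes to $B$ is injective by the projection formula, and pull-back from $B$ to $W$ is an isomorphism by homotopy invariance \cite{GilRie}. So it suffices to show that $K_d$ vanishes on $W$.

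Let $Z$ be the locus of special points in the universal curve over $W$, with its reduced structure. The local generators $(dz/z)^2$ trivialise $\wl^2|_Z$, which gives a map of coherent sheaves $\res:Q|_W\to\pi_*\co_Z$. The scheme $Z$ is finite over $W$. Its fibres are reduced, since locally it lies in $\{z=0\}$ at a marked point and in $\{z=w=0\}$ at a node. By \eqref{onto} and Nakayama's lemma, $\res$ is surjective. As $W$ is affine, $Q|_W$ therefore has an algebraic section all of whose residues equal $1$.

The count of zeros in Section~\ref{sec:van} now gives a nowhere vanishing algebraic section of $V_d$ over $X_d\times_{\mbar_{g,n}}W$, so $c_{2d}(V_d)$ vanishes there. By Proposition~\ref{euler} and flat base change, $K_d$ vanishes on $W$.
\end{proof}

\subsection{Curves without marked points}
The reduction of the case $n=0$ to the case $n=1$ is taken from \cite{KNoPol}. We repeat the short argument.

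\begin{corollary}
If $g\geq2$, $d>2g-2$ and $d\neq3g-3$, then $K_d=0$ in $A^d(\mbar_g)$.
\end{corollary}
\begin{proof}
The series $f(t)=\sum_{k\geq0}(-1)^k(2k+1)!!\,t^k$ satisfies $1=f+3tf+2t^2f'$. Dividing by $f$ gives
\[\exp\Big(\sum_{k>0}s_kt^k\Big)=1+3t-2\sum_{k>0}ks_kt^{k+1}.\]
On $\mbar_{g,1}$ we have $\kappa_k=\pi^*\kappa_k+\psi_1^k$ by \cite{ACoCom}, so $\bk=\pi^*\bk\cdot\exp(\sum_k s_k\psi_1^k)$. Therefore
\[\pi_*\bk=\bk\cdot\Big(3(2g-2)-2\sum_{k>0}ks_k\kappa_k\Big).\]
The degree $d$ part of this identity is $\pi_*K_{d+1}=(6g-6-2d)K_d$. Its left side is zero by Proposition~\ref{chow}, since $d+1>2g-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDKSNew} Alexandrov, A., Bychkov, B., Dunin-Barkowski, P., Kazarian, M. and Shadrin, S.
\emph{A new spin on polynomial relations among kappa classes.}
\href{https://arxiv.org/abs/2508.17865}{arXiv:2508.17865}

\bibitem{ACoCom} Arbarello, E. and Cornalba, M.
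\emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves.}
J. Algebraic Geom. {\bf 5} (1996), 705--749.

\bibitem{ACGGeo} Arbarello, E., Cornalba, M. and Griffiths, P.
\emph{Geometry of algebraic curves. Volume II.}
Grundlehren Math. Wiss. {\bf 268}, Springer, 2011.

\bibitem{CGGRel} Chidambaram, N.K., Garcia-Failde, E. and Giacchetto, A.
\emph{Relations on $\mbar_{g,n}$ and the negative $r$-spin Witten conjecture.}
\href{https://arxiv.org/abs/2205.15621}{arXiv:2205.15621}

\bibitem{FabCon} Faber, C.
\emph{A conjectural description of the tautological ring of the moduli space of curves.}
Moduli of curves and abelian varieties, Aspects Math. {\bf E33}, Vieweg, 1999, 109--129.

\bibitem{GJaSpi} Genlik, D. and Janda, F.
\emph{From $3$-spin to negative $r$-spin: limits of cohomological field theories and tautological relations.}
\href{https://arxiv.org/abs/2609.36509}{arXiv:2609.36509}

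\bibitem{GilRie} Gillet, H.
\emph{Riemann--Roch theorems for higher algebraic $K$-theory.}
Adv. Math. {\bf 40} (1981), 203--289.

\bibitem{HasMod} Hassett, B.
\emph{Moduli spaces of weighted pointed stable curves.}
Adv. Math. {\bf 173} (2003), 316--352.

\bibitem{JouSui} Jouanolou, J.-P.
\emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique.}
Algebraic $K$-theory I, Lecture Notes in Math. {\bf 341}, Springer, 1973, 293--316.

\bibitem{KazMul} Kazarian, M.
\emph{Multisingularities, cobordisms, and enumerative geometry.}
Russian Math. Surveys {\bf 58} (2003), 665--724.

\bibitem{KNoPol} Kazarian, M. and Norbury, P.
\emph{Polynomial relations among kappa classes on the moduli space of curves.}
\href{https://arxiv.org/abs/2112.11672}{arXiv:2112.11672}

\bibitem{KonInt} Kontsevich, M.
\emph{Intersection theory on the moduli space of curves and the matrix Airy function.}
Comm. Math. Phys. {\bf 147} (1992), 1--23.

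\bibitem{KViCov} Kresch, A. and Vistoli, A.
\emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map.}
Bull. London Math. Soc. {\bf 36} (2004), 188--192.

\bibitem{MZoInv} Manin, Y.I. and Zograf, P.
\emph{Invertible cohomological field theories and Weil--Petersson volumes.}
Ann. Inst. Fourier (Grenoble) {\bf 50} (2000), 519--535.

\bibitem{PanKap} Pandharipande, R.
\emph{The $\kappa$ ring of the moduli of curves of compact type.}
Acta Math. {\bf 208} (2012), 335--388. See Sections 3.5 and 4 of
\href{https://arxiv.org/abs/0906.2657}{arXiv:0906.2657}

\bibitem{RajUni} Rajan, S.
\emph{Universal formulas for de Jonqui\`eres loci and equivariant contact problems.}
\href{https://arxiv.org/abs/2609.30892}{arXiv:2609.30892}

\bibitem{TelStr} Teleman, C.
\emph{The structure of 2D semi-simple field theories.}
Invent. Math. {\bf 188} (2012), 525--588.

\bibitem{WitTwo} Witten, E.
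\emph{Two-dimensional gravity and intersection theory on moduli space.}
Surveys in Differential Geometry {\bf 1} (1991), 243--310.

\bibitem{ZvoStr} Zvonkine, D.
\emph{Strebel differentials on stable curves and Kontsevich's proof of Witten's conjecture.}
\href{https://arxiv.org/abs/math/0209071}{arXiv:math/0209071}

\end{thebibliography}

\end{document}
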